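\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\bu}{{\bullet}}

\begin{document}

\title[Shellability for quotients of distributive lattices]
{Lexicographic Shellability for Quotients of Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all shellable quotients of the order complex of a finite
distributive lattice by a group $G$ of automorphisms. The quotient is
shellable exactly when $G$, acting on the join-irreducibles, is generated by
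transpositions, double transpositions and $3$-cycles, and in that case we
construct a lexicographic shelling. Hersh's shelling of
$\Delta(B_{2n})/S_2\wr S_n$ is a special case. For Boolean algebras the result
strengthens the Cohen-Macaulayness theorem of Blum-Smith and Marques, and it
gives an explicit basis of orbit sums for $\Z[x_1,\dots,x_n]^G$ over the
symmetric polynomials whenever this module is free. No classification of groups
is used.

We also disprove the conjecture of Babson and Kozlov that the rank-selected
quotient $\Delta(\Pi_n^S)/S_n$ of the partition lattice is contractible
whenever the multiplicity $b_S(n)$ of the trivial representation vanishes.
Such quotients have $p$-torsion for any prescribed prime $p$, for suitable $S$
and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a partial order on $[n]=\{1,\dots,n\}$, with $n\ge2$, and let $J(P)$
be its lattice of order ideals. These are the distributive lattices of rank
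$n$, and an antichain $P$ gives the Boolean algebra $B_n$. The automorphisms of
$J(P)$ are those induced by $\mathrm{Aut}(P)\subseteq S_n$. A subgroup $G$ of
$\mathrm{Aut}(P)$ acts on the order complex $\Delta(J(P))$ of the proper part
of $J(P)$, and the orbits of chains are the faces of a balanced boolean cell
complex $\Delta(J(P))/G$. We ask when this complex is shellable.

Garsia and Stanton \cite{GS} showed that a shelling of $\Delta(B_n)/G$ produces
a basis for the polynomial invariants of $G$ over the symmetric polynomials,
and they treated Young subgroups. Reiner \cite{Re} shelled the quotients by the
alternating group and by the diagonal copy of $S_m$ in $S_{2m}$. Hersh
\cite{He1} extended lexicographic shellability to balanced complexes (see also
\cite{Hu}) and used it to shell $\Delta(B_{2m})/S_2\wr S_m$. She showed in
\cite{He2} that $S_l\wr S_m$ has no shellable quotient when $l>2$ and $m>1$.

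Call a permutation a {\bf bireflection} if it is a transposition, a double
transposition or a $3$-cycle. The strongest general result that we know of is
due to Blum-Smith and Marques \cite{BM}: the ring $k[x_1,\dots,x_n]^G$ is
Cohen-Macaulay for every field $k$ if and only if $G$ is generated by
bireflections. In place of a shelling they use a theorem of Lange \cite{La},
which implies that $\Delta(B_n)/G$ is a ball or a sphere for such $G$. Lange's
proof rests on the classification in \cite{LM} and on the Poincar\'e
conjecture. Spheres need not be shellable \cite{Li}, so this leaves open
whether all of these quotients are shellable. To our knowledge that question
goes back to Blum-Smith's thesis \cite{Bl}, where Section 2.8 studies shellings
as a source of integral bases. We answer it for all distributive lattices.

\begin{thm}\label{main}
Let $P$ be a poset on $[n]$ and let $G\subseteq\mathrm{Aut}(P)$ be a subgroup.
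The following are equivalent.
\begin{enumerate}
\item $G$ is generated by bireflections.
\item $\Delta(J(P))/G$ has a lexicographic shelling.
\item $\Delta(J(P))/G$ is shellable.
\end{enumerate}
\end{thm}

One construction thus handles all the earlier examples together with, for
instance, $(S_2\wr S_m)\cap A_{2m}$, the groups $PSL_2(5)$, $GL_3(2)$ and
$AGL_3(2)$ on $6$, $7$ and $8$ points, and all intransitive groups generated by
bireflections. For $B_n$, the implication $(3)\Rightarrow(1)$ also follows from
\cite{BM}; the main content is $(1)\Rightarrow(2)$.

Section \ref{ranktwo} shows that a facet order need only be tested at faces of
codimension two, and deduces $(3)\Rightarrow(1)$. Section \ref{groups} collects
four elementary facts about groups generated by bireflections. We define the
chain-labelling in Section \ref{order} and prove that it gives a shelling in
Section \ref{shell}. Section \ref{torsion} concerns the other complex studied
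in \cite{He1}, the quotient $\Delta(\Pi_n)/S_n$ of the partition lattice, and
gives counterexamples to the Babson-Kozlov conjecture recorded there. Section
\ref{invariants} applies the shelling to invariant theory.

We finish the introduction by fixing terminology. A {\bf word} is a sequence of
distinct letters from $[n]$. The maximal chains of $J(P)$ correspond to the
linear extensions $w=w_1\cdots w_n$ of $P$, with $\{w_1,\dots,w_i\}$ the
element of rank $i$. The group $G$ acts on letters, and $[u]$ denotes the orbit
of a word $u$. So the facets of $\Delta(J(P))/G$ are the orbits $[w]$ of linear
extensions. The {\bf support} of a face is its set of ranks. We write $ws_i$
for $w$ with the letters in positions $i$ and $i+1$ exchanged. For a set or
word $T$, we write $G_T$ for the subgroup fixing each letter of $T$.
Permutations are composed from right to left.

\begin{defn}[\cite{Bj}]
A total order on the facets of a pure boolean cell complex is a {\bf shelling}
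if the following holds for every facet $F$. Each face of $F$ (possibly empty)
that lies in an earlier facet is contained in a codimension one face of $F$
that lies in an earlier facet.
\end{defn}

\begin{defn}[cf. \cite{BW}, \cite{He1}]
A {\bf chain-labelling} of $\Delta(J(P))/G$ assigns an integer $\lambda(u,x)$
to each prefix $ux$ of a linear extension, where $x$ is the last letter, in a
way that depends only on $[ux]$. Each facet thereby receives a sequence of $n$
labels. If these sequences are distinct and their lexicographic order is a
shelling, we call it a {\bf lexicographic shelling}.
\end{defn}

\section{A rank two shelling condition for quotient complexes}\label{ranktwo}

Let $\cG(P,G)$ be the multigraph whose vertices are the facets of
$\Delta(J(P))/G$, with one edge of color $i$ joining $[w]$ and $[ws_i]$
whenever these are two distinct facets. Each vertex meets at most one edge of
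each color.

\begin{defn}
For $I\subseteq[n-1]$, an {\bf $I$-residue} is a connected component of the
spanning subgraph of $\cG(P,G)$ formed by the edges with colors in $I$. Its
{\bf rank} is $|I|$. Once the edges are oriented, a {\bf sink} of a residue is
a vertex with no outgoing edge in that residue.
\end{defn}

Any two linear extensions of a finite poset are connected through linear
extensions by exchanges of adjacent letters. Hence, if $\sigma$ is the face of
$F$ obtained by omitting the ranks in $I$, then the facets containing $\sigma$
are the vertices of the $I$-residue of $F$. In particular $\cG(P,G)$ is
connected.

Given a total order on facets, direct each edge toward its earlier end. The
definition of a shelling says that every vertex of a residue other than the
earliest has an outgoing edge in that residue. So \emph{the order is a shelling
if and only if every residue has exactly one sink}.

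The next lemma is a form of Newman's diamond lemma \cite{Ne}. For graphs of
simple polytopes it is a theorem of Joswig, Kaibel and K\"orner \cite{JKK}.

\begin{lem}\label{diamond}
Fix an acyclic orientation of $\cG(P,G)$. If every residue of rank two has
exactly one sink, then so does every residue.
\end{lem}

\begin{proof}
Fix $I$. We show by induction along the orientation that all maximal directed
paths from a vertex $F$ with colors in $I$ end at the same vertex $s(F)$. Two
such paths with the same first edge have the same end, by induction. Otherwise
their first edges $F\to F_1$ and $F\to F_2$ have colors $i\ne j$. There are
directed paths in the colors $i,j$ from both $F_1$ and $F_2$ to the unique sink
$F'$ of the $\{i,j\}$-residue of $F$, so $s(F_1)=s(F')=s(F_2)$. This proves the
claim. Now $s$ is constant on each $I$-residue and fixes each of its sinks.
\end{proof}

This already gives one direction of Theorem \ref{main}. The argument is a
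combinatorial version of the covering space argument in \cite[Section 4]{La}.

\begin{prop}\label{necessary}
If $\Delta(J(P))/G$ is shellable, then $G$ is generated by bireflections.
\end{prop}

\begin{proof}
Let $N$ be the subgroup generated by the bireflections in $G$. Let $|I|\le2$,
and let $E$ be the set of linear extensions that agree as chains with a given
$w$ at all ranks outside $I$. The permutation of letters carrying one word of
$E$ to another is a bireflection. So two words of $E$ lie in the same $G$-orbit
only if they lie in the same $N$-orbit. Therefore the projection
$\cG(P,N)\to\cG(P,G)$ maps each residue of rank at most two isomorphically onto
a residue.

Orient $\cG(P,G)$ by a shelling and pull this orientation back to $\cG(P,N)$.
The result is acyclic and has one sink in each residue of rank two. By Lemma
\ref{diamond}, the connected graph $\cG(P,N)$ has only one sink. But each of
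the $[G:N]$ preimages of the first facet is a sink, so $N=G$.
\end{proof}

\section{Permutation groups generated by bireflections}\label{groups}

Throughout Sections \ref{groups}--\ref{shell}, the group $G\subseteq S_n$ is
generated by bireflections. We write $\mathrm{Sym}(C)$ and $\mathrm{Alt}(C)$
for the symmetric and alternating groups on $C\subseteq[n]$, fixing all other
letters.

\begin{lem}\label{three}
If a $3$-cycle in $G$ moves a letter of the orbit $O$, then
$\mathrm{Alt}(O)\subseteq G$.
\end{lem}

\begin{proof}
Consider the maximal sets $C$ with $|C|\ge3$ and $\mathrm{Alt}(C)\subseteq G$.
Alternating groups on two intersecting sets of size at least three generate the
alternating group on the union. So the sets $C$ are pairwise disjoint, and $G$
permutes them. A bireflection moves at most four letters, so it cannot send
such a set to a disjoint one. Thus each $C$ is invariant under $G$, and is an
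orbit.
\end{proof}

The second assertion of the next lemma can also be deduced from \cite{La}. We
give a direct proof.

\begin{lem}\label{stab}
If $a\ne b$ lie in one orbit of $G$, then some bireflection in $G$ sends $a$ to
$b$. For every $T\subseteq[n]$, the group $G_T$ is generated by bireflections.
\end{lem}

\begin{proof}
Let $\cB$ consist of the identity and the bireflections in $G$. These are the
elements of $G$ that are products of at most two transpositions of $S_n$. Fix
$a$ and let $N$ be the group generated by $\cB\cap G_a$. We claim that
$hg\in\cB N$ for all $g,h\in\cB$. Put $b=g(a)$ and $c=h(b)$.
\begin{itemize}
\item If $g$ fixes $a$, then $g\in N$.
\item If $h$ fixes $a$, write $hg=(hgh^{-1})h$.
\item If $h$ fixes $b$, write $hg=g(g^{-1}hg)$.
\item If $g$ fixes $c$, then $\rho=g^{-1}hg$ sends $a$ to $c$. Write
$hg=\rho(\rho^{-1}g\rho)$.
\item If $c=a\ne b$, then each of $h\cdot(ab)$ and $(ab)\cdot g$ is a
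transposition or the identity, so $hg\in\cB$.
\end{itemize}
In the remaining case $a,b,c$ are distinct and are all moved by both $g$ and
$h$. Then $K=\langle g,h\rangle$ consists of even permutations of a set of at
most five letters, so every element of $K$ is a $5$-cycle or lies in $\cB$. If
$hg$ is a $5$-cycle, then $K$ is $A_5$ or is dihedral of order $10$. In either
case a double transposition $\rho\in K$ sends $a$ to $c$, and
$\rho^{-1}hg\in K_a\subseteq N$. This proves the claim.

It follows that $\cB N$ is closed under left multiplication by $\cB$, so
$G=\cB N$. This gives the first assertion and shows that $G_a=N$. The second
assertion follows by induction on $|T|$.
\end{proof}

In particular, all the lemmas of this section apply to each group $G_T$.

\begin{lem}\label{swap}
Let $a\ne b$ be letters of $T$.
\begin{enumerate}
\item If some element of $G$ restricts to $T$ as the transposition $(ab)$, then
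$G$ contains $(ab)$, or contains $(ab)(pq)$ for some $p,q\notin T$.
\item Suppose $g=(ab)(pq)\in G$ with $p,q\notin T$. If $p,q$ lie in one orbit
of $G_T$, then $g$ preserves every $G_T$-orbit outside $T$. Otherwise $\{p\}$
and $\{q\}$ are $G_T$-orbits, and $g$ preserves all the others outside $T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), replace $G$ by $G_{T\setminus\{a,b\}}$ and let $O$ be the orbit of
$a$. We need a bireflection interchanging $a$ and $b$. If no $3$-cycle of $G$
moves $a$, then Lemma \ref{stab} supplies one. Otherwise $|O|\ge3$ and
$\mathrm{Alt}(O)\subseteq G$, which suffices if $|O|\ge4$. If $|O|=3$, then $G$
induces an odd permutation of $O$, and hence so does one of its generating
bireflections. A conjugate of this one under $\mathrm{Alt}(O)$ interchanges $a$
and $b$.

For (2), note that $g$ normalizes $G_T$ and so permutes its orbits. An orbit
that is not preserved consists entirely of letters moved by $g$.
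\end{proof}

The {\bf group induced by $G$ on a set $A$} is the image in $\mathrm{Sym}(A)$
of the setwise stabilizer of $A$.

\begin{lem}\label{triple}
Let $A=\{a,b,c\}$ be three letters in one orbit of $G$, with $(abc)\notin G$.
Suppose the group $K$ induced on $A$ contains no transposition. Then $K=1$, and
$G$ contains $(ab)(cd)$ and $(bc)(ad)$ for some $d\notin A$.
\end{lem}

\begin{proof}
We use induction on $|G|$. By Lemma \ref{three}, no $3$-cycle of $G$ moves a
letter of $A$. Take any bireflections $\rho,\rho'\in G$ with $\rho(a)=b$ and
$\rho'(b)=c$. Since $K$ has no transposition, they have the form
$\rho=(ab)(cd)$ and $\rho'=(bc)(ae)$ with $d,e\notin A$. If $d\ne e$, then
$\rho'\rho\rho'\rho\rho'=(ac)(de)$ induces a transposition. So $d=e$, for every
choice of $\rho$ and $\rho'$.

Suppose $g\in G$ induces $(abc)$. Taking $\rho'=g\rho g^{-1}$ shows that
$g(d)=d$. Then the proper subgroup $G_d$ satisfies the hypotheses of the lemma
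and induces a nontrivial group on $A$, contrary to induction.
\end{proof}

\section{A lexicographic order on facets of $\Delta(B_n)/G$}\label{order}

For letters $x,y$ outside a word $u$, write $x\sim_u y$ if they lie in the same
orbit of $G_u$, that is, if $[ux]=[uy]$. To give a chain-labelling is to order
the $\sim_u$-classes for each $u$. These classes split as $u$ grows, and the
difficulty lies in ordering the pieces. The following graph records the
constraints on this choice.

\subsection{A graph on the unused letters}

\begin{defn}
For a word $v=v_1\cdots v_k$, let $\Gamma_v$ be the simple graph on the letters
outside $v$ in which $\{p,q\}$ is an edge if $p\not\sim_v q$ and
$(v_iv_{i+1})(pq)\in G$ for some $i<k$. Any such $i$ is an {\bf index} of the
edge. An edge of index $k-1$ is called a {\bf top edge}.
\end{defn}

By Lemma \ref{swap}(2), both ends of an edge are fixed by $G_v$.

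\begin{lem}\label{paths}
There is at most one edge of each index. If two distinct edges with indices
$i,j$ share a vertex, then $|i-j|=1$. The graph $\Gamma_v$ is a disjoint union
of paths.
\end{lem}

\begin{proof}
Let $g,h\in G$ be the double transpositions giving two distinct edges, with
indices $i,j$. If $i=j$, then $gh$ lies in $G_v$ and moves an end of an edge.
If the edges share a vertex and $|i-j|\ge2$, then the same is true of the
$3$-cycle $(gh)^2$. Both are impossible.

Now choose one index for each edge. Three edges at a vertex would have three
pairwise consecutive indices. In a cycle, the edge of least index $i$ would
meet two distinct edges of index $i+1$. So all degrees are at most two and
there is no cycle.
\end{proof}

\subsection{The chain-labelling}

\begin{defn}\label{admissible}
Suppose that for each word $u$ we are given a total order on the
$\sim_u$-classes. Write $y<_u z$ if the class of $y$ precedes that of $z$, and
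$y\le_u z$ if $y<_uz$ or $y\sim_u z$. These orders are {\bf admissible} if
$y<_uz$ implies $g(y)<_{gu}g(z)$ for all $g\in G$, and if the following hold
for every word $v=ux$ with last letter $x$.
\begin{enumerate}
\item[(A1)] If $y<_uz$ and $y,z\ne x$, then $y<_vz$.
\item[(A2)] If $\{p,q\}$ and $\{q,r\}$ are distinct edges of $\Gamma_v$ and
$p\sim_uq\sim_ur$, then $q$ lies between $p$ and $r$ in $<_v$.
\item[(A3)] If $\{p,q\}$ is the top edge of $\Gamma_v$ and $p<_uq$, then in
$<_v$ the letter $p$ comes last in its $\sim_u$-class and $q$ comes first in
its $\sim_u$-class (with $x$ removed).
\end{enumerate}
\end{defn}

\begin{prop}\label{exist}
Any order $<_\emptyset$ on the orbits of $G$ extends to a family of admissible
orders.
\end{prop}

\begin{proof}
Proceed by induction on length, choosing one word $v=ux$ from each $G$-orbit.
For each $\sim_u$-class $O$, list the $\sim_v$-classes in $O\setminus\{x\}$ so
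that each component with at least one edge in the induced subgraph of
$\Gamma_v$ on $O\setminus\{x\}$ appears consecutively, in path order. This is
possible because the vertices of these paths are singleton classes.

Suppose the top edge has exactly one end $p$ in $O$. Then $p$ has at most one
neighbor in $O$, by Lemma \ref{paths}. So we may place $p$ at whichever end of
the list (A3) requires.

Concatenating the lists in the order $<_u$ gives an order $<_v$ satisfying
(A1)--(A3). Transport it to the other words of $[v]$ by $G$. This is well
defined because $G_v$ preserves each $\sim_v$-class.
\end{proof}

From now on fix admissible orders, and let $\lambda(u,x)$ be the position of
the class of $x$ in $<_u$. By induction on length, two words have the same
label sequence exactly when they lie in the same orbit. So lexicographic order
is a total order on the orbits of words of any given length. We have
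$[ux]<[uy]$ if and only if $x<_uy$. A strict inequality between two words
passes to their extensions, and a weak inequality passes to their prefixes.
Together with (A1), this gives
\begin{equation}\label{ascent}
x<_uy\quad\Longrightarrow\quad[u\,v\,xy\,z]<[u\,v\,yx\,z]
\end{equation}
for all $v,z$ such that $u\,v\,xy\,z$ is a word.

\begin{examp}
For $G=S_2\wr S_m$, call the two letters of a block partners. List first the
unused partners of the letters of $u$, in the order in which those letters
occur, and then the class of all remaining letters. These orders are admissible,
and they give the facet order of \cite[Section 3]{He1}.
\end{examp}

\begin{examp}
Let $G$ be the dihedral group of order $10$ acting on the letters $\Z/5\Z$, and
choose $\{1,4\}<_0\{2,3\}$. Since $(01)(24)$ and $(02)(34)$ lie in $G$,
conditions (A1) and (A3) force $4<_{01}2<_{01}3$ and $1<_{02}4<_{02}3$. The
twelve facets, in order, are
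\[
\begin{array}{llllll}
01423,&01\bu43\bu2,&0\bu12\bu43,&0\bu123\bu4,&013\bu42,&0\bu13\bu2\bu4,\\
02\bu143,&0\bu2\bu13\bu4,&02\bu4\bu13,&02\bu43\bu1,&0\bu23\bu14,&
0\bu2\bu3\bu4\bu1.
\end{array}
\]
A dot after position $i$ means that $[ws_i]<[w]$.
\end{examp}

The purpose of (A3) is to make the conclusion of (A2) hold for every path.

\begin{lem}\label{between}
If $\{p,q\}$ and $\{q,r\}$ are distinct edges of $\Gamma_v$, then $q$ lies
strictly between $p$ and $r$ in $<_v$.
\end{lem}

\begin{proof}
By Lemma \ref{paths}, after exchanging $p$ and $r$ if necessary, we have
$v=u\,abc\,z$ with $g=(ab)(pq)$ and $h=(bc)(qr)$ in $G$. Since $G_v$ fixes $p$,
we have $(pqr)\notin G$. Since $gh=(abc)(pqr)$, also $(abc)\notin G$. By Lemma
\ref{three}, no $3$-cycle of $G$ moves any of these six letters.

Let $t$ be the shortest prefix of $v$ for which $p,q,r$ are pairwise
inequivalent under $\sim_t$. As $h\in G_{ua}$, the word $t$ begins with $uab$.
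Let $t'$ be $t$ without its last letter. By (A1) it suffices to show that $q$
lies between $p$ and $r$ in $<_t$.

Suppose first that $t=uab$. Then $\{p,q\}$ is the top edge of $\Gamma_t$, and
$q\sim_{t'}r$. If $p\sim_{t'}q$, then some bireflection in $G_{ua}$ sends $p$
to $q$. It moves $b$ and is not a $3$-cycle, so it is $(pq)(bb')$ with
$b'\ne a$. Its product with $g$ is a $3$-cycle moving $a$, which is impossible.
Thus $p\not\sim_{t'}q$. Now (A3) puts $q$ at the end of its $\sim_{t'}$-class
nearest to $p$, and this class contains $r$.

Otherwise $t$ begins with $uabc$, so $\{p,q\}$ and $\{q,r\}$ are edges of
$\Gamma_t$. If $p\sim_{t'}q\sim_{t'}r$, then (A2) applies. If not, then exactly
one pair among $p,q,r$ is $\sim_{t'}$-equivalent. Since $g$ normalizes
$G_{t'}$, this pair is $\{p,q\}$. If $c$ occurred in $t'$, then $h$ would also
normalize $G_{t'}$ and the pair would be $\{q,r\}$. Hence $t=uabc$, and
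$\{q,r\}$ is the top edge of $\Gamma_t$. Now (A3) puts $q$ at the end of its
$\sim_{t'}$-class nearest to $r$, and this class contains $p$.
\end{proof}

\section{A lexicographic shelling for $\Delta(J(P))/G$}\label{shell}

We first take $J(P)=B_n$, with facets ordered as in Section \ref{order}, and
check the two kinds of residue of rank two.

\subsection{Nonconsecutive ranks}

\begin{prop}\label{square}
If $j\ge i+2$, then every $\{i,j\}$-residue has exactly one sink.
\end{prop}

\begin{proof}
The residue consists of the orbits of four words $w,ws_i,ws_j,ws_is_j$. Write
$w=u\,ab\,v\,cd\,z$, with $a$ in position $i$ and $c$ in position $j$. If $G$
contains $(ab)$, $(cd)$ or $(ab)(cd)$, then the residue has at most two
vertices and we are done. So assume it contains none of these, in which case
the four orbits are distinct.

Suppose there are two sinks. They are not adjacent, so we may choose $w$ such
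that
\begin{equation}\label{bad}
\text{each of }[w],\ [ws_is_j]\text{ precedes each of }[ws_i],\ [ws_j].
\end{equation}
Write $w'\equiv_kw''$ if the prefixes of length $k$ lie in the same orbit. Call
$k$ {\bf tied} if all four words are related by $\equiv_k$. For
$\{s,s'\}=\{s_i,s_j\}$ we have:
\begin{equation}\label{tie}
\text{if }w\equiv_kws\text{ and }ws'\equiv_kws's,\text{ then $k$ is tied.}
\end{equation}
Indeed, by \eqref{bad} the prefixes of length $k$ satisfy
$w\le ws'\equiv_k ws's\le ws\equiv_k w$. Taking $s=s_j$ shows that $j-1$ is
tied. Let $k$ be the largest tied number, so that $j-1\le k<n$.

\emph{Case I: $k\ge j+1$.} Let $T=\{w_1,\dots,w_k\}$ and $y=w_{k+1}$. By Lemma
\ref{swap}, $G$ contains elements $g=(ab)(pq)$ and $h=(cd)(p'q')$ with
$p,q,p',q'\notin T$. Each acts on the $G_T$-orbits outside $T$ either trivially
or by transposing two singletons. These two actions commute, since the
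commutator of $g$ and $h$ lies in $G_T$.

If $g$ preserved the orbit of $y$, then some element of $gG_T$ would fix $y$,
and $k+1$ would be tied by \eqref{tie}. The same holds for $h$. So $g$ and $h$
act as commuting transpositions which both move $\{y\}$. This forces
$\{p,q\}=\{p',q'\}$, whence $gh=(ab)(cd)\in G$, a contradiction.

\emph{Case II: $k\le j$.} By \eqref{tie}, no element of $G$ restricts to
$\{w_1,\dots,w_{j+1}\}$ as $(ab)$ or as $(cd)$. Put $t=u\,ab\,v$. Since $j-1$
is tied, Lemma \ref{swap} gives $g=(ab)(pq)\in G$ with $p,q$ outside $t$. The
set $\{p,q\}$ is neither equal to $\{c,d\}$ nor disjoint from it. Replacing $w$
by $ws_is_j$ if necessary, we may assume that $g=(ab)(cf)$ with $f\ne d$.

Applying $g$ to $ws_i$ and $ws_is_j$ shows that the prefixes of length $j+1$ of
$w$, $ws_is_j$, $ws_i$, $ws_j$ have orbits $[tcd]$, $[tdf]$, $[tfd]$, $[tdc]$,
respectively. So \eqref{bad} gives
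\[
c\le_td,\qquad d\le_tf,\qquad f\le_{td}c.
\]
By (A1), the last inequality rules out $c<_tf$. Hence $c\sim_td\sim_tf$.

Some bireflection in $G_t$ therefore sends $c$ to $d$. It cannot interchange
$c$ and $d$, so it is a $3$-cycle. By Lemma \ref{three}, $G_t$ contains the
$3$-cycle $(cf)(cd)$. Then $g\cdot(cf)(cd)=(ab)(cd)$ lies in $G$, again a
contradiction.
\end{proof}

\subsection{Consecutive ranks}

\begin{prop}\label{hexagon}
Every $\{i,i+1\}$-residue has exactly one sink.
\end{prop}

\begin{proof}
The residue consists of the facets $[u\,\pi\,z]$, where $u,z$ are fixed and
$\pi$ runs over the six arrangements of a set $A=\{a,b,c\}$. If $(abc)\in G$,
there are at most two facets and we are done. So assume $(abc)\notin G$.

Call a letter of $A$ {\bf monotone} if moving it one step to the right within
$\pi$ always gives an earlier facet, or if moving it one step to the left
always does. If there is such a letter, then in every sink it occupies one
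specified end of $\pi$. The two arrangements of this kind give equal or
adjacent facets, so the sink is unique.

If $A$ does not lie in a single $\sim_u$-class, then one of its letters is
strictly above both others, or strictly below both others, in $<_u$. That
letter is monotone by \eqref{ascent}.

We may thus assume that $A$ lies in one orbit of $G_u$. By Lemma \ref{three},
no $3$-cycle of $G$ moves a letter of $A$. Let $K$ be the group induced on $A$
by $G_u$. Lemma \ref{stab}, applied to $G_{ux}$, shows for $\{x,y,y'\}=A$ that
\begin{equation}\label{induced}
y\sim_{ux}y'\quad\Longleftrightarrow\quad(yy')\in K.
\end{equation}
By Lemma \ref{triple}, the order of $K$ is $1$, $2$ or $6$.

\emph{Case I: $K=1$.} By Lemma \ref{triple}, $G_u$ contains the Klein group $V$
of double transpositions on a set $\{a,b,c,d\}$. Each word $\pi d$ is carried
by a unique element of $V$ to a word $a\pi'$. The map $\pi\mapsto\pi'$ is a
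bijection onto the arrangements of $\{b,c,d\}$, and $[u\pi]=[ua\pi'_1\pi'_2]$.
Exchanging the last two letters of $\pi$ exchanges the first two letters of
$\pi'$. Exchanging the first two letters of $\pi$ exchanges the last two
letters of $\pi'$.

By \eqref{induced} we always have $\pi_2\not\sim_{u\pi_1}\pi_3$, and hence
$\pi'_1\not\sim_{ua}\pi'_2$. So $<_{ua}$ totally orders $b,c,d$. By (A1), the
six facets are ordered as the words $\pi'$ are ordered lexicographically with
respect to $<_{ua}$. Only the increasing $\pi'$ gives a sink.

\emph{Case II: $|K|=2$.} Say $K=\langle(ab)\rangle$. Then $[u\pi]$ depends only
on the position of $c$ in $\pi$. A bireflection $\rho\in G_u$ sending $c$ to
$a$ cannot fix $b$, so $\rho=(ac)(bd)$ with $d\notin A$. Thus $[ucab]=[uacd]$.
By \eqref{induced} we have $b\not\sim_{ua}c$ and $a\sim_{uc}b$. Applying $\rho$
to the latter relation gives $c\sim_{ua}d$.

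If $b<_{ua}c$, then also $b<_{ua}d$, and (A1) yields
\[
[uabc]<[uacb]<[uacd]=[ucab].
\]
If $c<_{ua}b$, both inequalities are reversed. In either case $c$ is monotone.

\emph{Case III: $K=\mathrm{Sym}(A)$.} Let $z'$ be the longest prefix of $z$
such that $G_{uz'}$ induces $\mathrm{Sym}(A)$ on $A$. Since $(abc)\notin G$, we
have $z'\ne z$. Let $r$ be the next letter of $z$, and let $T$ be the set of
letters of $u\pi z'$.

The setwise stabilizer of $A$ in $G_{uz'}$ has $G_T$ as a normal subgroup, with
quotient $\mathrm{Sym}(A)$. So $\mathrm{Sym}(A)$ acts on the $G_T$-orbits
outside $T$. The stabilizer $K'$ of the orbit of $r$ is the group induced on
$A$ by $G_{uz'r}$. It is a proper subgroup by the choice of $z'$, and it is not
$\mathrm{Alt}(A)$ by Lemma \ref{triple}. It is not trivial either, because by
Lemma \ref{swap} a transposition of $A$ moves at most two $G_T$-orbits outside
$T$. So we may name the letters of $A$ so that $K'=\langle(ab)\rangle$.

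The orbit of $r$ is then one of three $G_T$-orbits which $\mathrm{Sym}(A)$
permutes as it permutes $a,b,c$. By Lemma \ref{swap} these are singletons
$\{p\},\{q\},\{r\}$, and $G$ contains $(ab)(pq)$ and $(bc)(qr)$. Put
$t=u\,abc\,z'$. Then $\{p,q\}$ and $\{q,r\}$ are edges of $\Gamma_t$. The orbit
$[u\pi z'r]$ depends only on the position of $c$ in $\pi$, and
\[
[u\,abc\,z'r]=[tr],\qquad[u\,acb\,z'r]=[tq],\qquad[u\,cab\,z'r]=[tp].
\]
By Lemma \ref{between}, $q$ lies strictly between $p$ and $r$ in $<_t$. Hence
$c$ is monotone.
\end{proof}

\subsection{Passing to distributive lattices}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is
Proposition \ref{necessary}. Assume (1). The height of an element of $P$ is
constant on $G$-orbits. Let $<_\emptyset$ list the orbits by weakly increasing
height, so that $x<_Py$ implies $x<_\emptyset y$. Extend it to admissible
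orders by Proposition \ref{exist}. By Lemma \ref{diamond} and Propositions
\ref{square} and \ref{hexagon}, every residue for $\Delta(B_n)/G$ has exactly
one sink.

Restrict the labelling to $\Delta(J(P))/G$. If $w$ is a linear extension of $P$
and $ws_i$ is not, then $w_i<_Pw_{i+1}$, so $[w]<[ws_i]$ by \eqref{ascent}.
Therefore a sink of an $I$-residue of $\cG(P,G)$ is also a sink of the
$I$-residue for $\Delta(B_n)/G$ that contains it. So each residue of $\cG(P,G)$
has exactly one sink, and the lexicographic order is a shelling.
\end{proof}

\begin{rk}
Each codimension one face of $\Delta(B_n)/G$ lies in at most two facets, and
some such face lies in only one precisely when $G$ contains a transposition. A
shellable regular cell complex with at most two facets on each codimension one
face is a sphere if there are always two, and is a ball otherwise \cite{Bj}.
So Theorem \ref{main} reproves, without any classification, that
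$\Delta(B_n)/G$ is a sphere or a ball when $G$ is generated by bireflections.
\end{rk}

\begin{qn}
Let $W$ be a finite Coxeter group, and let $G\subseteq W$ be generated by
elements that are products of at most two reflections of $W$. Is the quotient
of the Coxeter complex of $W$ by $G$ always shellable?
\end{qn}

\section{Torsion in $\Delta(\Pi_n^S)/S_n$ when $b_S(n)=0$}\label{torsion}

Give a partition of $[n]$ with $k$ blocks the rank $n-k$ in $\Pi_n$. For
$S\subseteq[n-2]$, let $b_S(n)$ be the multiplicity of the trivial
representation of $S_n$ in the top rational homology of the rank-selected
complex $\Delta(\Pi_n^S)$, as in \cite{St}. Equivalently, $b_S(n)$ is the top
reduced Betti number of $\Delta(\Pi_n^S)/S_n$. The following statement, from
the preprint version of \cite{BK}, is Conjecture 7.1 in \cite{He1}.

\begin{conj}[Babson-Kozlov]\label{bk}
One has $b_S(n)=0$ exactly when $\Delta(\Pi_n^S)/S_n$ is contractible.
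\end{conj}

A shelling of $\Delta(\Pi_n)/S_n$ would imply this, but Hersh showed that none
exists for $n\ge8$ by finding a projective plane as a link. We show that
torsion occurs in the rank-selected complexes themselves, even when $b_S(n)=0$.
Let $Q_m=(\Sph^3)^{\wedge m}/S_m$ be the $m$-fold smash power of the $3$-sphere
modulo permutation of the factors.

\begin{thm}\label{smash}
Let $m\ge2$, $n=9m$ and $S=\{1,\dots,3m-1\}\cup\{6m,8m\}$. Then for all $j$,
\[
\tilde H_j(\Delta(\Pi_n^S)/S_n;\Z)\cong\tilde H_j(Q_m;\Z).
\]
\end{thm}

The proof uses Kozlov's theorem \cite{Ko} that $\Delta(\Pi_r)/S_r$ is
contractible for $r\ge3$, and an integral variant of the filtration in
\cite[Section 3]{HH}. We also use the following observation twice.
\begin{enumerate}
\item[$(*)$] Suppose a finite group acts on a smash product of pointed finite
CW complexes by permuting identical factors, and some factor is contractible.
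Then the quotient is contractible.
\end{enumerate}
To see this, apply the same based contraction in every factor in the orbit of
the contractible one. The resulting homotopy is equivariant.

\begin{proof}[Proof of Theorem \ref{smash}]
Put $X=\Delta(\Pi_n)/S_n$ and $X^S=\Delta(\Pi_n^S)/S_n$. Since $X$ is
contractible, $\tilde H_j(X^S)\cong H_{j+1}(X,X^S)$.

Given a chain whose support is not contained in $S$, let $\alpha$ be its
highest element with rank outside $S$, and let $c$ be the part of the chain
above $\alpha$. Then $\alpha$ has rank at least $3m$, and $c$ has support in
$\{6m,8m\}$. Filter the cellular chain complex of $(X,X^S)$ by the pair
$(\mathrm{rank}\,\alpha,|c|)$, ordered lexicographically. The boundary map of
the associated graded complex deletes only elements below $\alpha$.

Let $Y_\alpha$ be the order complex of the closed interval $[\hat0,\alpha]$,
with the subcomplex of chains that miss $\hat0$ or miss $\alpha$ collapsed to a
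point. The associated graded complex is a direct sum over the orbits of pairs
$(\alpha,c)$. The summand for $(\alpha,c)$ is, up to sign, the reduced cellular
chain complex of $Y_\alpha/\mathrm{Stab}(\alpha,c)$, with degrees raised by
$|c|-1$. We show that all but one of these spaces are contractible.

The interval $[\hat0,\alpha]$ is the product of the partition lattices of the
nonsingleton blocks $B$ of $\alpha$. So $Y_\alpha$ is the smash product of the
corresponding spaces $Y_{|B|}$, where $Y_r$ is obtained from all of $\Pi_r$ by
the same construction. The group $\prod_B\mathrm{Sym}(B)$ is normal in
$\mathrm{Stab}(\alpha,c)$. Dividing by it leaves $\bigwedge_BY_{|B|}/S_{|B|}$,
on which the stabilizer acts by permuting factors.

We have $Y_2/S_2=\Sph^1$. For $r\ge3$, the space $Y_r/S_r$ is a cone modulo the
suspension of $\Delta(\Pi_r)/S_r$, so it is contractible. By $(*)$ we need only
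consider $\alpha$ whose nonsingleton blocks are $k$ doubletons, where
$k=\mathrm{rank}\,\alpha\ge3m$. The space in question is then
$(\Sph^1)^{\wedge k}/H$, where $H\subseteq S_k$ is the group by which the
stabilizer permutes the doubletons.

Suppose $H$ contains a transposition. The transpositions of $H$ generate a
normal Young subgroup, and dividing by it leaves a smash product of spaces
$(\Sph^1)^{\wedge l}/S_l$, permuted by $H$. For $l\ge2$ such a factor is the
one-point compactification of $\{t_1\le\dots\le t_l\}\subset\mathbb R^l$, which
is a disk. So $(*)$ applies again.

It remains to find the pairs $(\alpha,c)$ for which $H$ has no transposition.
Let $\beta$ be the lowest element of $c\cup\{\hat1\}$. No block of $\beta$ may
contain two of the doubletons, and $\beta$ has at most $3m$ blocks. So $k=3m$,
the rank of $\beta$ is $6m$, and each block of $\beta$ contains exactly one
doubleton.

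Let $\gamma$ be the next element of $c\cup\{\hat1\}$, and let $l\le m$ be its
number of blocks. Blocks of $\beta$ lying in one block of $\gamma$ must have
different sizes, since otherwise exchanging them gives a transposition in $H$.
So a block of $\gamma$ made of $t$ blocks of $\beta$ has size at least
\[
2+3+\dots+(t+1)=4t-3+\tfrac12(t-2)(t-3).
\]
Summing over the blocks of $\gamma$ gives $9m\ge12m-3l$. Hence $l=m$ and
equality holds throughout, so every $t$ is $2$ or $3$. As the numbers $t$ add
up to $3m$, each block of $\gamma$ consists of three blocks of $\beta$, of
sizes $2$, $3$ and $4$.

These conditions describe exactly one orbit of pairs $(\alpha,c)$. For it
$|c|=2$, and $H\cong S_m$ permutes $m$ ordered triples of doubletons, so the
space is $Q_m$. All other summands are acyclic, so
$H_{j+1}(X,X^S)\cong\tilde H_j(Q_m)$.
\end{proof}

\begin{cor}
Conjecture \ref{bk} is false. For $S=\{1,2,3,4,5,12,16\}$ we have $b_S(18)=0$
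and $\tilde H_5(\Delta(\Pi_{18}^S)/S_{18};\Z)\cong\Z/2\Z$. For every prime $p$
there is a pair $(S,n)$ such that $b_S(n)=0$ and the homology of
$\Delta(\Pi_n^S)/S_n$ has $p$-torsion.
\end{cor}

\begin{proof}
Exchanging two factors reverses the orientation of
$(\Sph^3)^{\wedge m}=\Sph^{3m}$. So $Q_m$ is rationally acyclic for $m\ge2$,
and $b_S(n)=0$ for all the pairs in Theorem \ref{smash}. For $m=2$ the exchange
acts on $\mathbb R^6$ with two eigenspaces of dimension three. So $Q_2$ is the
fourfold suspension of $\mathbb RP^2$, which gives the stated example.

By the Dold-Thom theorem \cite{DT}, the infinite symmetric product of $\Sph^3$
is a $K(\Z,3)$. By Steenrod's splitting (see \cite{Do}), its reduced homology is
$\bigoplus_{m\ge1}\tilde H_*(Q_m;\Z)$. The homology of $K(\Z,3)$ has
$p$-torsion for every prime $p$ \cite{Ca}, while that of $Q_1=\Sph^3$ has none.
\end{proof}

\section{An application to rings of permutation invariants}\label{invariants}

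Let $G\subseteq S_n$ be generated by bireflections, and shell $\Delta(B_n)/G$
as above. For a facet $F=[w]$ let $D(F)=\{i:[ws_i]<[w]\}$. In the language of
\cite{He1}, this is the set of topological descents of $F$. Let $m_F$ be the
sum of the distinct monomials in the $G$-orbit of
\[
\prod_{i\in D(F)}x_{w_1}x_{w_2}\cdots x_{w_i},
\]
and let $e_1,\dots,e_n$ be the elementary symmetric polynomials. The passage
from a shelling to a basis is due to Garsia and Stanton \cite{GS} over
$\mathbb Q$. For other coefficients see Reiner's appendix to \cite{He2}, and
\cite{Bl}. We include the short argument.

\begin{thm}\label{basis}
If $G\subseteq S_n$ is generated by bireflections, then for every commutative
ring $R$ the polynomials $m_F$ form a basis of $R[x_1,\dots,x_n]^G$ as a module
over $R[e_1,\dots,e_n]$.
\end{thm}

\begin{proof}
Write $x_C=\prod_{i\in C}x_i$. Each monomial is uniquely a product of factors
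$x_C$ over a multichain of nonempty sets. Call its decreasingly sorted exponent
vector $\mu$ its shape. The proper subsets in the multichain form a chain of
support $S(\mu)=\{i<n:\mu_i>\mu_{i+1}\}$. So the invariant ring has an
$R$-basis of orbit sums $m_{\mu,\sigma}$, where $\sigma$ runs over the faces of
$\Delta(B_n)/G$ of support $S(\mu)$. Since each residue has one sink, sending
$\sigma$ to the earliest facet containing it is a bijection from these faces to
the facets $F$ with $D(F)\subseteq S(\mu)$.

The products $m_Fe_1^{b_1}\cdots e_n^{b_n}$ are indexed by the same pairs
$(\mu,F)$. Here $\mu_{n+1}=0$, and $\mu_i-\mu_{i+1}$ is $b_i+1$ for $i\in D(F)$
and $b_i$ otherwise. Expand such a product into terms $\prod_jx_{C_j}$. If the
sets $C_j$ are not nested, the shape of the term is strictly below $\mu$ in
dominance order. The nested terms add up to $\sum_\sigma m_{\mu,\sigma}$, summed
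over the faces $\sigma$ of support $S(\mu)$ that contain the face $\tau$ of $F$
of support $D(F)$.

The earliest facet containing $\tau$ is $F$. So one of these $\sigma$
corresponds to $F$, and all others correspond to later facets. In each degree,
the products are therefore related to the basis $m_{\mu,\sigma}$ by a
unitriangular matrix.
\end{proof}

If $\Z[x_1,\dots,x_n]^G$ is free over $\Z[e_1,\dots,e_n]$, then
$k[x_1,\dots,x_n]^G$ is Cohen-Macaulay for every field $k$, so $G$ is generated
by bireflections by \cite{BM}. Thus Theorem \ref{basis} provides a basis of
orbit sums for every permutation group whose integral invariants have a basis
at all.

\end{document}
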